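\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Leading-Term Extensions preserve Euclideanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Euclidean oriented matroid stays Euclidean when it is extended by the columns of an arbitrary matrix over an ordered field, each new sign being taken from the leading term of a Cauchy--Binet expansion. The case of one column is the theorem of Hochst\"attler and Wilhelmi on lexicographic extensions.
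\end{abstract}

\maketitle

\section{Introduction}

Oriented matroid programming keeps only the signs of a linear program. The value of the objective function is lost, and Edmonds, Fukuda \cite{Fukuda} and Mandel \cite{Mandel} found programs in which a sequence of improving pivots returns to its start. Programs without such cycles are called \emph{Euclidean}, and an oriented matroid is Euclidean if all its programs are. Realizable oriented matroids and those of rank at most $3$ are Euclidean, and the class is closed under minors and duality, see \cite{Book}, Section 10.5.

Extensions are harder to control. Hochst\"attler and Wilhelmi \cite{HW} proved that lexicographic extensions preserve Euclideanness and left open which other extensions do. Wilhelmi \cite{W} added direct sums and unions to the list of closure properties. We extend the theorem of \cite{HW} to every linear way of adding elements.

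Let $\cO$ be an oriented matroid of rank $r$ on $E=\{1,\dots,n\}$ with chirotope $\chi$. Let $\K$ be an ordered field, for instance $\R(t)$ with $t$ a positive infinitesimal, and write $z\ll z'$ if $m|z|<|z'|$ for all $m\in\mathbb N$. We read the columns of a matrix $A\in\K^{E\times P}$ as linear combinations of the elements of $\cO$. Put $W=(I\mid A)$, and for $J\in(E\cup P)^r$ consider the sum
\begin{equation}\label{eq:CB}
\sum_{B\subseteq E,\ |B|=r}\chi(B)\det W_{B,J}.
\end{equation}
A nonzero term is \emph{leading} if it is not $\ll$ any other term. Let $\chi[A](J)$ be the sign of the leading term with lexicographically first $B$, and $0$ if all terms vanish.

\begin{theorem}\label{thm:main}
For every ordered field and every matrix $A$ over it, $\chi[A]$ is the chirotope of an extension $\cO[A]$ of $\cO$. If $\cO$ is Euclidean, so is $\cO[A]$.
\end{theorem}

We call $\cO[A]$ a \emph{leading-term extension}. The single column $\sum_i\alpha_it^ie_i$ gives the lexicographic extension $\cO[e_1^{\alpha_1},\dots,e_k^{\alpha_k}]$.

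The theorem covers every linear extension that is determined by the oriented matroid alone. Indeed, let $\K\supseteq\R$ and let the real matrix $R$ realize $\chi$. Multiplying the columns in $B$ by a large real number, we can make any leading term of \eqref{eq:CB} decide the sign of $\det(RW)_J$. So if the oriented matroid of $(R\mid RA)$ does not depend on $R$, it is $\cO[A]$.

Theorem \ref{thm:main} cannot be obtained by combining the closure properties above. (Unions are built from direct sums, lexicographic extensions and deletions.)

\begin{theorem}\label{thm:new}
Let $\cC$ be the smallest class of oriented matroids that contains all realizable ones and all of rank at most $3$ and is closed under lexicographic extensions, duality, minors and direct sums. There are $\cO\in\cC$ of rank $4$ and a matrix $A$ over $\R(t)$ with $\cO[A]\notin\cC$.
\end{theorem}

Our main tool is a notion of Euclideanness for oriented valuated matroids. We describe these by real-valued \emph{valuated chirotopes} $\varphi$. Every pivot then has a real increment, and $\varphi$ is called Euclidean if along every closed sequence of pivots the largest absolute value of an increment occurs with both signs. For $c\in\R^E$ we define the \emph{tropical extension} $\varphi[c]$ by one element $p$: the value $\varphi[c](J,p)$ is the term of largest absolute value among the $c_e\varphi(J,e)$, provided that for each $J$ these largest terms agree. Our notion is exactly the hypothesis under which such extensions can be iterated.

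\begin{theorem}\label{thm:exact}
For a valuated chirotope $\varphi$ the following are equivalent.
\begin{enumerate}
\item $\varphi$ is Euclidean.
\item Every valuated chirotope obtained from $\varphi$ by adding coloops and taking tropical extensions is Euclidean.
\item Every such valuated chirotope has a Euclidean oriented matroid.
\end{enumerate}
\end{theorem}

The method also gives a result on single programs. Theorem 4.1 of \cite{HW} shows that a Euclidean program $(\cO,g,f)$ stays Euclidean in a lexicographic extension if a list of further programs of $\cO$ is Euclidean. We need hypotheses only in smaller rank.

\begin{theorem}\label{thm:program}
Let $(\cO,g,f)$ be a Euclidean program and $\cO\cup p=\cO[e_1^{\alpha_1},\dots,e_k^{\alpha_k}]$. If $\cO/e$ is Euclidean for every non-loop $e\in\{g,f,e_1,\dots,e_k\}$, then $(\cO\cup p,g,f)$ is Euclidean. The hypothesis on the contractions always holds in rank at most $4$, and it cannot be dropped in any rank $r\ge5$.
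\end{theorem}

Section \ref{sec:prelim} introduces Euclidean valuated chirotopes. Sections \ref{sec:main} to \ref{sec:program} prove the four theorems in turn. The main theorems of \cite{HW} are not used.

\section{Preliminaries}\label{sec:prelim}

Our reference for oriented matroids is \cite{Book}. We write $Kx$ for $K\cup\{x\}$. A set appearing as an argument of an alternating function is ordered in an arbitrary but fixed way.

\subsection{Valuated chirotopes}

A finite family of real numbers is \emph{balanced} if it is empty or its largest and smallest members add up to $0$.

\begin{prop}\label{prop:bal}
\begin{enumerate}
\item Multiples and unions of balanced families are balanced.
\item A balanced family stays balanced if we delete zeros or members whose absolute value is not maximal.
\item If $\mathcal F\cup\{c\}$ and $\mathcal F'\cup\{-c\}$ are balanced, so is $\mathcal F\cup\mathcal F'$.
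\end{enumerate}
\end{prop}

\begin{proof}
Only (iii) needs an argument. Let $M$ be the largest absolute value in $\mathcal F\cup\mathcal F'$, so that $|c|\le M$. If $|c|<M$ or $c=0$, use (i) and (ii). Otherwise $-c\in\mathcal F$ and $c\in\mathcal F'$.
\end{proof}

We write $z\in x\boxplus y$ if $(x,y,-z)$ is balanced. This implies $|z|\le\max(|x|,|y|)$. If $|x|>|y|$ or $x=y$, it forces $z=x$, and we denote this value by $x\oplus y=y\oplus x$.

\begin{definition}
A \emph{valuated chirotope} of rank $r$ on $E$ is an alternating map $\varphi\colon E^r\to\R$ such that for all $x_0,\dots,x_r\in E$ and $Y\in E^{r-1}$ the family
\begin{equation}\label{eq:GP}
(-1)^i\varphi(x_0,\dots,\widehat{x_i},\dots,x_r)\,\varphi(x_i,Y),\qquad 0\le i\le r,
\end{equation}
is balanced. For convenience we allow $\varphi=0$.
\end{definition}

These are the Grassmann--Pl\"ucker functions \cite{BB} over Viro's real tropical hyperfield \cite{Viro}, a signed version of the valuated matroids of \cite{DW}. The nonzero ones with values in $\{0,\pm1\}$ are the chirotopes. For $\varphi\neq0$ the map $\sign\varphi$ is a chirotope and defines the oriented matroid of $\varphi$. With $[xy]=\varphi(K,x,y)$, a special case of \eqref{eq:GP} says that
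\[ [s_1s_2][s_3s_4],\quad -[s_1s_3][s_2s_4],\quad [s_1s_4][s_2s_3] \]
is balanced. We call this the \emph{three-term relation} for $(s_1,s_2,s_3,s_4)$ over $K$.

\subsection{Directing pivots}

We describe programs by pivots, as is done for chirotopes in \cite{RG1} and \cite{FMN}.

\begin{definition}
Let $g,f\in E$. A \emph{$g$-vertex} is an $(r-1)$-set $H$ with $\varphi(H,g)\ne0$. Its \emph{height} is $h_{g,f}(H)=\varphi(H,f)/\varphi(H,g)$. A \emph{pivot} is a pair $Kx\to Ky$ of $g$-vertices with $|K|=r-2$, where $x=y$ is allowed. Its \emph{increment} is
\begin{equation}\label{eq:inc}
\Delta_{g,f}(Kx,Ky)=\frac{\varphi(K,x,y)\,\varphi(K,g,f)}{\varphi(K,x,g)\,\varphi(K,y,g)}.
\end{equation}
A \emph{walk} is a sequence of consecutive pivots. The program $(\varphi,g,f)$ is \emph{Euclidean} if the increments of every closed walk are balanced, and $\varphi$ is \emph{Euclidean} if this holds for all $g,f\in E$.
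\end{definition}

Reversing a pivot negates its increment, and the three-term relation for $(x,y,g,f)$ gives
\begin{equation}\label{eq:height}
h_{g,f}(Ky)\in h_{g,f}(Kx)\boxplus\Delta_{g,f}(Kx,Ky).
\end{equation}
A closed walk is \emph{bad of level} $\mu>0$ if all its increments lie in $(-\mu,\mu]$ and some pivot, called a \emph{top pivot}, has increment $\mu$. A program is Euclidean if and only if it has no bad walk. If $\varphi$ is Euclidean, then clearly so is $\sign\varphi$.

\begin{prop}
For a chirotope $\chi$ this is the usual notion: $(\chi,g,f)$ has a bad walk if and only if its cocircuit graph $G_f$ has a directed cycle.
\end{prop}

\begin{proof}
A $g$-vertex $H$ gives the cocircuit $(h_{g,e}(H))_{e\in E}$, and all vertices of $G_f$ arise in this way. Let $X,Y$ be the cocircuits of a pivot $Kx\to Ky$. If $\chi(K,x,y)=0$, then $X=Y$ and the increment is $0$. By basis exchange, any two $g$-vertices with the same cocircuit are joined by such pivots.

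Otherwise $X$ and $Y$ are comodular, and every comodular pair of vertices of $G_f$ arises in this way. The vector $Z=(\Delta_{g,e}(Kx,Ky))_{e\in E}$ is a cocircuit that vanishes on $Kg$ and has $Z_x=Y_x\ne0=X_x$. Hence it results from eliminating $g$ between $-X$ and $Y$, and the increment $Z_f$ is the direction of $(X,Y)$. The segment from $X$ to $Y$ is a path in $G_f$ whose edges all have this direction, see \cite{HW}, Proposition 2.6. The claim follows.
\end{proof}

In the cases that are usually excluded ($g$ a loop, $f$ a coloop, $f=g$) there are no nonzero increments.

\subsection{Simple constructions}

To \emph{rescale} an element $e$ by $\lambda_e\ne0$ means to multiply $\varphi$ by $\lambda_e$ on all tuples containing $e$. The \emph{contraction} is $\varphi/e=\varphi(\,\cdot\,,e)$. The \emph{direct sum} $\varphi_1\times\varphi_2$ is the alternating map with value $\varphi_1(J_1)\varphi_2(J_2)$ on $(J_1,J_2)\in E_1^{r_1}\times E_2^{r_2}$ that vanishes unless exactly $r_1$ entries lie in $E_1$.

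\begin{lemma}\label{lem:simple}
Rescaling, restriction, contraction, direct sums and pointwise limits preserve valuated chirotopes and Euclideanness. The first three preserve each Euclidean program separately.
\end{lemma}

\begin{proof}
Rescaling multiplies each family \eqref{eq:GP} by a constant and all increments by $\lambda_f/\lambda_g$. Relations and walks of a restriction or contraction are relations and walks of $\varphi$. Being balanced is a closed condition, which settles limits.

If a family \eqref{eq:GP} of $\varphi_1\times\varphi_2$ has a nonzero term, then $Y$ determines which $E_j$ contains $x_i$ for all nonzero terms. Up to zeros, the family is a multiple of one for $\varphi_j$. Now let $g\in E_1$. A $g$-vertex consists of a $g$-vertex of $\varphi_1$ and a basis of $\varphi_2$. Pivots within $E_2$ have increment $0$. Pivots within $E_1$ have the same increment as in $\varphi_1$ if $f\in E_1$, and increment $0$ if $f\in E_2$.
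\end{proof}

\begin{lemma}\label{lem:real}
Let $W$ be a matrix over an ordered field $\K$, with maximal minors $\det W_J$. There is a Euclidean valuated chirotope $\omega$ on its columns such that $\sign\omega(J)=\sign\det W_J$, and $|\omega(J)|<|\omega(J')|$ if and only if $\det W_J\ll\det W_{J'}$.
\end{lemma}

\begin{proof}
Let $Z$ be the finite set of all $\pm d_1$, $\pm d_1d_2$ and $\pm d_1d_2/(d_3d_4)$, where the $d_i$ are nonzero maximal minors. The archimedean classes of $\K^\times$ form an abelian group that is totally ordered by $\ll$, so the classes of $Z$ generate a group $\mathbb Z^k$. No nonempty sum of positive elements of this group is zero. By Gordan's theorem there is a linear form $\ell$ on $\mathbb Z^k$ that is strictly increasing on the classes of $Z$. The map $z\mapsto\sign(z)2^{\ell(z)}$, $0\mapsto0$, is multiplicative. Let $\omega(J)$ be the image of $\det W_J$.

If elements of $Z$ add up to zero, the leading ones have both signs, so their images are balanced. Applied to the Grassmann--Pl\"ucker identities this gives \eqref{eq:GP}. The expressions \eqref{eq:inc}, formed with the minors of $W$, are differences of heights and add up to zero along a closed walk. Hence $\omega$ is Euclidean.
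\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Sketch of proof}

We obtain $\cO[A]$ from a direct sum of $\chi$ and $\omega$ by identifying $n$ pairs of elements $a,b$. Each identification adds an element $p=a\oplus b$ and contracts it, so the main task is to study a bad walk in this two-term extension. Either the walk retracts to a bad walk of old vertices, or it stays inside $p$ at a constant distance from $a$ or from $b$. In the second case we project it into that hyperplane and to infinity, and one of the projections is unbalanced. The retraction and the projection are valuated counterparts of the corresponding cycle and the Projection Lemma of \cite{HW}. Keeping track of absolute values replaces the normalization of cycles used there.

\subsection{The two-term extension}

\begin{definition}[Assumptions A]
Let $\varphi$ be a valuated chirotope of rank $r$ on $E$. Let $a,b\in E$ be such that for every $J\in E^{r-1}$ the numbers $\varphi(J,a)$ and $\varphi(J,b)$ have different absolute values or both vanish. Let $\varphi'$ be the alternating extension of $\varphi$ to $E\cup p$ with
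\[ \varphi'(J,p)=\varphi(J,a)\oplus\varphi(J,b). \]
\end{definition}

\begin{lemma}\label{lem:exists}
Under Assumptions A, $\varphi'$ is a valuated chirotope.
\end{lemma}

\begin{proof}
In \eqref{eq:GP} we may assume that neither $(x_0,\dots,x_r)$ nor $Y$ has repeated entries. If $p$ occurs in just one of them, take the union of the two families obtained by replacing $p$ with $a$ and with $b$. Deleting the dominated member of each pair leaves the required family, which is balanced by Proposition \ref{prop:bal}.

Now let $x_r=p$ and $Y=(Y',p)$. For $c,d\in\{a,b\}$ and $i<r$ put
\[ T_i^{cd}=(-1)^i\varphi(x_0,\dots,\widehat{x_i},\dots,x_{r-1},c)\,\varphi(x_i,Y',d). \]
The family $(T^{cd}_i)_i$ together with $(-1)^r\varphi(x_0,\dots,x_{r-1})\varphi(c,Y',d)$ is balanced. The extra term vanishes for $c=d$ and changes sign when $c$ and $d$ are exchanged. By Proposition \ref{prop:bal} (i) and (iii), the family of all $T^{cd}_i$ is balanced. For $i<r$, the $i$-th term of \eqref{eq:GP} is the dominant one of the four $T_i^{cd}$, and the last term is $0$. Apply Proposition \ref{prop:bal} (ii).
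\end{proof}

\subsection{The Pivot Lemma}

Let Assumptions A hold and fix $g,f\in E$. A $g$-vertex $H$ of $\varphi'$ is \emph{old} if $p\notin H$. Otherwise $H=Lp$, and $\varphi'(L,p,g)=\varphi(L,c,g)$ for exactly one $c\in\{a,b\}$, the \emph{type} of $H$. The \emph{corresponding vertex} $\bar H$ is $H$ in the first case and $Lc$ in the second. It is a $g$-vertex of $\varphi$.

If a pivot has nonzero increment, then in each factor of \eqref{eq:inc} containing $p$ we can replace $p$ by exactly one of $a,b$ without changing the value. The \emph{degree} of the pivot is the number of replacements by $b$ in the numerator minus that in the denominator. Since $p$ occurs equally often in both, exchanging the roles of $a$ and $b$ negates the degree.

For a vertex $Lp$ of type $a$ we put
\[ u=h_{g,b}(La),\qquad v=h_{a,f}(Lg),\qquad w=h_{a,b}(Lg). \]
Note that $|w|<1$. For a pivot $Lp\to L'p$ between vertices of type $a$, we mark the values at $L'p$ with a prime and put
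\[ \delta^u=\Delta_{g,b}(La,L'a),\qquad \delta^v=\Delta_{a,f}(Lg,L'g),\qquad \delta^w=\Delta_{a,b}(Lg,L'g). \]
By \eqref{eq:height} we have $u'\in u\boxplus\delta^u$, and likewise for $v$ and $w$. Finally, we write $\delta\preceq\Delta$ if $\delta=\Delta$ or $|\delta|<|\Delta|$. This relation is compatible with products.

\begin{lemma}[Pivot Lemma]\label{lem:pivot}
Let $H\to H'$ be a pivot of $(\varphi',g,f)$ with increment $\Delta$.
\begin{enumerate}
\item There is a walk from $\bar H$ to $\bar H'$ in $(\varphi,g,f)$ whose increments are all $\preceq\Delta$. If the degree is $0$, one of them equals $\Delta$.
\item If $H$ has type $a$ and $H'$ does not, then $uv\preceq\Delta$.
\item If both have type $a$, then $-v\delta^u$, $-u\delta^v$ and $uv\delta^w$ are $\preceq\Delta$. If the degree is positive, one of them equals $\Delta$.
\item If the degree is positive, one of $H,H'$ has type $a$ and satisfies $|uv|\ge|\Delta|$.
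\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. Let $U_p=U_a\oplus U_b$, where $|U_a|\neq|U_b|$ unless both vanish, and let $\hat U\in U_b\boxplus(-wU_a)$ with $|w|<1$. Then
\begin{equation}\label{eq:obs}
U_a\preceq U_p,\qquad \hat U\preceq U_p,\qquad\text{and}\qquad \hat U=U_p\ \text{ if }\ U_p=U_b.
\end{equation}
If both vertices are old, there is nothing to prove. If neither has type $a$, the degree is not positive. Statements (i) and (iv) are invariant under reversing the pivot, and (i) is symmetric in $a$ and $b$. So we may assume that $H=Lp$ has type $a$.

\emph{Case 1: $H'=Ly$ is old.} Write $[\cdot\,\cdot]=\varphi'(L,\cdot,\cdot)$, $U_c=[cy]$ and $\kappa=[gf]/([ag][yg])$. Then $\Delta=U_p\kappa$, the pivot $La\to Ly$ has increment $U_a\kappa$, and $uv=\hat U\kappa$ with $\hat U=-[ab][yg]/[ag]$. The three-term relation for $(a,b,y,g)$, divided by $[ag]$, says that $\hat U\in U_b\boxplus(-wU_a)$. For $\Delta\neq0$ the degree is $0$ if $U_p=U_a$ and $1$ if $U_p=U_b$. Now (i), (ii) and (iv) follow from \eqref{eq:obs}.

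In the remaining cases $H=Kxp$ and $H'=Kyp$. Write $[\cdot\cdot\cdot]=\varphi'(K,\cdot,\cdot,\cdot)$ and, for $c\in\{a,b,p\}$,
\begin{gather*}
U_c=[cxy],\quad V_c=[cgf],\quad C_c=[cxg],\quad D_c=[cyg],\\
S=[gxy],\quad T=[agb],\quad N=C_pD_p.
\end{gather*}
Then $\Delta=U_pV_p/N$, $u=[axb]/C_a$, $v=[xgf]/C_a$ and $w=C_b/C_a$. The three-term relations for $(a,b,y,g)$ over $Kx$, and for $(x,f,a,b)$ and $(x,y,a,b)$ over $Kg$, are the balanced triples
\begin{gather*}
(-uC_aS,\ -U_aC_b,\ C_aU_b),\qquad (vC_aT,\ C_aV_b,\ -C_bV_a),\\
(-ST,\ -C_aD_b,\ C_bD_a).
\end{gather*}
With $\hat U=uS$ and $\hat V=-vT$ they read
\begin{equation}\label{eq:three}
\hat U\in U_b\boxplus(-wU_a),\quad \hat V\in V_b\boxplus(-wV_a),\quad -ST\in C_aD_b\boxplus(-C_bD_a).
\end{equation}
So \eqref{eq:obs} applies to $\hat U$ and to $\hat V$.

\emph{Case 2: $H'$ has type $a$.} Here $N=C_aD_a$, and \eqref{eq:inc} gives $\delta^u=U_aT/N$, $\delta^v=-SV_a/N$ and $\delta^w=-ST/N$. Hence
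\[ \Delta_{g,f}(\bar H,\bar H')=\frac{U_aV_a}N,\quad -v\delta^u=\frac{U_a\hat V}N,\quad -u\delta^v=\frac{\hat UV_a}N,\quad uv\delta^w=\frac{\hat U\hat V}N. \]
All four are $\preceq\Delta$. They equal $\Delta$ if $(U_p,V_p)$ is $(U_a,V_a)$, $(U_a,V_b)$, $(U_b,V_a)$ or $(U_b,V_b)$, respectively, and the degrees in these cases are $0,1,1,2$. This proves (i) and (iii).

For (iv), the second possibility gives $|v\delta^u|=|\Delta|$ and, for the reversed pivot, $|v'\delta^u|=|\Delta|$. Since $|\delta^u|\le\max(|u|,|u'|)$, one of $|uv|$ and $|u'v'|$ is at least $|\Delta|$. The third possibility is treated in the same way. In the fourth we use $|\delta^w|\le\max(|w|,|w'|)<1$.

\emph{Case 3: $H'$ has type $b$.} Here $N=C_aD_b$ and $|C_bD_a|<|N|$, so $-ST=N$ by \eqref{eq:three}. Thus $uv=\hat U\hat V/N\preceq\Delta$. Equality holds if $(U_p,V_p)=(U_b,V_b)$, which is the only case of positive degree. This proves (ii) and (iv).

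Since $T\ne0$, we have the walk $Kxa\to Kab\to Kyb$. Its first increment is
\[ \frac{[axb]\,V_a}{C_a\,[abg]}=\frac{uV_a}{-T}=\frac{\hat UV_a}{N}\preceq\Delta, \]
with equality if $(U_p,V_p)=(U_b,V_a)$. Exchanging $a$ with $b$ and reversing the pivot shows that the second increment is $\preceq\Delta$, with equality if $(U_p,V_p)=(U_a,V_b)$. These are the two cases of degree $0$, so (i) holds.
\end{proof}

\subsection{The Cycle Lemma}

\begin{lemma}[Cycle Lemma]\label{lem:cycle}
Let Assumptions A hold and $g,f\in E$. Suppose that $(\varphi',g,f)$ has a bad walk with a top pivot of degree $d$.
\begin{enumerate}
\item If $d=0$, then $(\varphi,g,f)$ is not Euclidean.
\item If $d>0$, then $\varphi/a$ or $\varphi/g$ is not Euclidean.
\item If $d<0$, then $\varphi/b$ or $\varphi/g$ is not Euclidean.
\end{enumerate}
In particular, if $\varphi$ is Euclidean, so is $\varphi'/p$.
\end{lemma}

\begin{proof}
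Let $\mu$ be the level. If $\delta\preceq\Delta$ and $\Delta\in(-\mu,\mu]$, then $\delta\in(-\mu,\mu]$. So for $d=0$ the walks of Lemma \ref{lem:pivot} (i) join up to a bad walk of $(\varphi,g,f)$. By symmetry it remains to treat $d>0$.

Put $z=-uv$. By Lemma \ref{lem:pivot} (iv), the walk has a vertex $H$ of type $a$ with $|z|\ge\mu$. Suppose that $z\ge\mu$, and let $H'$ be the next vertex. If $H'$ did not have type $a$, Lemma \ref{lem:pivot} (ii) would give $-z>-\mu$. So it has type $a$. Multiplying $u'\in u\boxplus\delta^u$ by $-v$ gives
\[ -u'v\in z\boxplus(-v\delta^u). \]
By Lemma \ref{lem:pivot} (iii) we have $-v\delta^u\in(-\mu,\mu]\subseteq(-z,z]$. Hence $-u'v=z$, that is, $u'=u$. In the same way $v'=v$. We can therefore repeat the argument at $H'$ and continue around the walk. If $z\le-\mu$, we follow the walk backwards. The increments then lie in $[-\mu,\mu)\subseteq[z,-z)$, and the same argument applies.

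So all vertices $L_ip$ of the walk have type $a$, and $u$ and $v$ are nonzero constants. The $L_i$ form a closed walk in each of the programs
\[ (\varphi/a,g,b),\qquad(\varphi/g,a,f),\qquad(\varphi/g,a,b), \]
with increments $\delta^u_i$, $\delta^v_i$ and $\delta^w_i$. Multiply these three families by $-v$, $-u$ and $uv$. By Lemma \ref{lem:pivot} (iii), all members then lie in $(-\mu,\mu]$ and one family contains $\mu$. That family is not balanced.

The last statement follows from (i)--(iii) and Lemma \ref{lem:simple}.
\end{proof}

\subsection{The Main Theorem}

We prove a more general statement, in which the matrix is replaced by a second valuated chirotope. Let $\varphi$ have rank $r$ on $E=\{1,\dots,n\}$, and let $\omega$ have rank $n$ on a set $F\supseteq E$, with $\omega(1,\dots,n)=1$. For an $r$-set $B\subseteq E$ and $J\in F^r$, let $E[B\to J]$ be the tuple $(1,\dots,n)$ with the $i$-th element of $B$ replaced by the $i$-th entry of $J$ for each $i$. Suppose that for each $J$ the terms of largest absolute value among
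\begin{equation}\label{eq:terms}
\varphi(B)\,\omega(E[B\to J]),\qquad B\subseteq E,\ |B|=r,
\end{equation}
agree, and call their value $(\varphi*\omega)(J)$. Without signs, this is a form of Murota's product of valuated bimatroids \cite{Murota}.

\begin{theorem}\label{thm:product}
The map $\varphi*\omega$ is a valuated chirotope on $F$ that extends $\varphi$. If $\varphi$ and $\omega$ are Euclidean, so is $\varphi*\omega$.
\end{theorem}

\begin{proof}
For $J\in E^r$ only $B=J$ contributes, so $\varphi*\omega$ extends $\varphi$. Transfer $\varphi$ to a disjoint copy $\{1',\dots,n'\}$ of $E$ and put $\Phi_n=\varphi\times\omega$. For $e=n,\dots,1$ define, on the ground set of $\Phi_e$ without $e'$,
\[ \Phi_{e-1}(J)=\lambda_e\Phi_e(J,e')\oplus\Phi_e(J,e). \]
For all but finitely many $\lambda_e>0$, Assumptions A hold for the pair $e',e$ after rescaling $e'$ by $\lambda_e$. Then $\Phi_{e-1}$ arises from the two-term extension by contracting $p$ and deleting $e'$. By Lemmas \ref{lem:simple}, \ref{lem:exists} and \ref{lem:cycle}, $\Phi_0$ is a valuated chirotope of rank $r$ on $F$, and it is Euclidean if $\varphi$ and $\omega$ are.

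For $B\subseteq E$ let $\lambda_B=\prod_{e\in B}\lambda_e$, and let $z_e=e'$ for $e\in B$ and $z_e=e$ otherwise. Then $\Phi_0(J)$ is a term of largest absolute value among the $\lambda_B\Phi_n(J,z_1,\dots,z_n)$. Such a term vanishes unless $|B|=r$. In that case $r$ transpositions show that it equals
\[ (-1)^r\lambda_B\,\varphi(B)\,\omega(E[B\to J]). \]
We can choose all $\lambda_e$ arbitrarily close to $1$, and then $(-1)^r\Phi_0$ tends to $\varphi*\omega$. Lemma \ref{lem:simple} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\omega$ from Lemma \ref{lem:real} for $W=(I\mid A)$, and note that $\det W_{E[B\to J]}=\det W_{B,J}$. Let $\varphi$ arise from $\chi$ by rescaling each $e$ by $\exp(\varepsilon2^{-e})$. For small $\varepsilon>0$, the terms \eqref{eq:terms} either all vanish or have a unique member of largest absolute value. It belongs to the lexicographically first $B$ among the leading terms of \eqref{eq:CB}. So $\chi[A]=\sign(\varphi*\omega)$, and Theorem \ref{thm:product} applies.
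\end{proof}

Hochst\"attler and Wilhelmi ask in \cite{HW}, Section 5, whether the connected sums of Richter-Gebert \cite{RG2} preserve Euclideanness. For a connected sum in the following form the answer is yes.

\begin{corollary}
Let $\chi_1,\chi_2$ be Euclidean chirotopes of rank $r$ whose ground sets $E_1,E_2$ meet in $S=\{s_1,\dots,s_r\}$, with $\chi_i(s_1,\dots,s_r)=1$. Then they have a common Euclidean extension $\chi$ such that
\[ \chi(J_2,J_1)=\chi_1(s_1,\dots,s_k,J_1)\,\chi_2(J_2,s_{k+1},\dots,s_r) \]
for all $J_2\in(E_2\setminus S)^k$ and $J_1\in(E_1\setminus S)^{r-k}$ for which the right side is nonzero.
\end{corollary}

\begin{proof}
Number $E_1$ starting with $s_1,\dots,s_r$ and rescale $\chi_1$ to $\varphi$ as above. Let $\omega$ be $\chi_2$ with the elements of $E_1\setminus S$ added as coloops, and put $\chi=\sign(\varphi*\omega)$. For $J\in E_2^r$ only $B=S$ contributes. For $J=(J_2,J_1)$ only sets $J_1\subseteq B\subseteq J_1\cup S$ contribute, and the first of them is $\{s_1,\dots,s_k\}\cup J_1$.
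\end{proof}

\section{Proof of Theorem \ref{thm:new}}\label{sec:new}

\subsection{Sketch of proof}

Every member of $\cC$ can be built by identifications that involve only the absolute values $1$ and $\frac12$. We construct a leading-term extension $\cN$ containing geometric progressions that are too long to be created by such a step. It follows that a degenerate copy of $\cN$ would have to be present from the start.

\subsection{The example}

Let $\mathbb D$ be Hilbert's ordered skew field, which has nonzero elements $\xi,\eta$ with $\xi\eta=2\eta\xi$, see \cite{Lam}, \S18. Vectors in a left vector space over $\mathbb D$ define an oriented matroid just as real vectors do. Let $\cO$ be the oriented matroid of a basis $B=(e_1,\dots,e_4)$ of $\mathbb D^4$, the vector $z=e_1+e_2-2e_3$, and the vectors
\[ x_{ij}^\gamma=e_i-\gamma e_j,\qquad ij\in\{12,23,13\},\quad\gamma\in\{1,2,\xi,\xi^2,\xi^3,\eta,\eta^2,\eta^3,\xi\eta,\eta\xi\}. \]
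We normalize $\chi(B)=1$. As $e_4$ is a coloop, $\cO\in\cC$. Let $A$ have the columns
\[ y_{ij}^\gamma=e_i-\gamma e_j,\qquad ij\in\{12,24,14\},\quad\gamma\in\{t^{-1},1,t,t^2\}, \]
and let $\cN=\cO[A]$, with ground set $F$. The following triples are dependent in $\cN$, whenever their elements are defined:
\begin{gather*}
\{x_{12}^\gamma,x_{23}^\delta,x_{13}^{\gamma\delta}\},\qquad\{y_{12}^\gamma,y_{24}^\delta,y_{14}^{\gamma\delta}\},\\
\{z,x_{13}^1,x_{23}^1\},\qquad\{z,x_{13}^2,e_2\},\qquad\{z,x_{23}^2,e_1\}.
\end{gather*}
Moreover, for $\gamma=t^{\pm1}$ the definition \eqref{eq:CB} gives
\begin{equation}\label{eq:order}
\chi[A](y_{12}^\gamma,x_{12}^1,e_3,e_4)=\sign(\gamma-1).
\end{equation}

A basis of $\cN$ is \emph{elementary} if it has at most one element outside $B$. The \emph{support} of $x\in F$ is the set of all $i$ for which $B[e_i\to x]$ is a basis. It is $\{i,j\}$ for $x_{ij}^\gamma$ and $y_{ij}^\gamma$, and $\{1,2,3\}$ for $z$. A \emph{degeneration} is a chirotope $\nu$ on $F$ with $\nu(J)\in\{0,\chi[A](J)\}$ for all $J$ that is nonzero on all elementary bases. It keeps the supports and the dependent triples.

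\begin{lemma}\label{lem:nonreal}
No degeneration is realizable.
\end{lemma}

\begin{proof}
In a realization, $x_{ij}^\gamma$ is a multiple of $e_i-\rho(x_{ij}^\gamma)e_j$ for a real number $\rho(x_{ij}^\gamma)\ne0$. The dependent triples give
\begin{equation}\label{eq:mult}
\rho(x_{13}^{\gamma\delta})=\rho(x_{12}^\gamma)\,\rho(x_{23}^\delta).
\end{equation}
Hence $\bar\rho(\gamma)=\rho(x_{ij}^\gamma)/\rho(x_{ij}^1)$ does not depend on $ij$ and is multiplicative where defined. From $\xi\eta=2\eta\xi$ we get $\bar\rho(2)=1$, so $x_{13}^2$ is parallel to $x_{13}^1$. Then $z$ lies on the two distinct lines joining $x_{13}^1$ to $x_{23}^1$ and to $e_2$. So $z$ is parallel to $x^1_{13}$, although their supports differ.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\psi$ be a valuated chirotope with absolute values in $\{0,\frac12,1\}$ such that $\sign\psi$ is a degeneration. Then there is a set $S$, either disjoint from $B$ or of the form $\{e_i\}$, such that one of the functions
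\[ \beta(J)=2^{-|J\cap S|},\qquad\beta(J)=2^{|J\cap S|-1} \]
satisfies $|\psi|\le\beta$, with equality on all elementary bases.
\end{lemma}

\begin{proof}
Put $m_i(x)=|\psi(B[e_i\to x])/\psi(B)|$. By the three-term relation,
\begin{equation}\label{eq:two}
|\psi(B[e_i\to x,e_j\to y])/\psi(B)|=\max\{m_i(x)m_j(y),\,m_j(x)m_i(y)\}
\end{equation}
whenever the two products differ. For $x$ with support $\{i,j\}$, $i<j$, let $\rho(x)=m_j(x)/m_i(x)\in\{\frac12,1,2\}$.

Let $(x,y,y')=(x_{12}^\gamma,x_{23}^\delta,x_{13}^{\gamma\delta})$. In the three-term relation for $(y,y',e_2,e_3)$ over $\{x,e_4\}$ the first term vanishes, so the other two have equal absolute value. By \eqref{eq:two} this means
\[ m_1(x)m_3(y)\cdot m_2(x)m_1(y')=m_1(x)m_2(y)\cdot m_1(x)m_3(y'). \]
So \eqref{eq:mult} holds again, and likewise for the $y_{ij}^\gamma$. As before, $\bar\rho$ is multiplicative and $\bar\rho(2)=1$. A geometric progression of four terms in $\{\frac12,1,2\}$ is constant. Hence neither $\rho(x_{ij}^\gamma)$ nor $\rho(y_{ij}^\gamma)$ depends on $\gamma$.

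By the three-term relation, $\psi(y_{12}^\gamma,x_{12}^1,e_3,e_4)$ is a positive multiple of an element of $\rho(y_{12}^\gamma)\boxplus(-\rho(x^1_{12}))$. So \eqref{eq:order} gives $\rho(y_{12}^t)\le\rho(x_{12}^1)\le\rho(y_{12}^{1/t})$. Thus $\rho$ has a single value $\rho_{ij}$ on each support $\{i,j\}$, with $\rho_{13}=\rho_{12}\rho_{23}$ and $\rho_{14}=\rho_{12}\rho_{24}$. By \eqref{eq:two}, the last two dependent triples give $m_3(z)/m_i(z)=\rho_{i3}$ for $i=1,2$. Therefore there are positive weights $\lambda_x$, $x\in F$, with $m_i(x)=\lambda_x/\lambda_{e_i}$ for all $i$ in the support of $x$.

Put $\beta(J)=|\psi(B)|\lambda_J/\lambda_B$, where $\lambda_J=\prod_{x\in J}\lambda_x$. It equals $|\psi|$ on elementary bases. Relation \eqref{eq:GP} gives $|\psi(x,J')|\le\max_im_i(x)|\psi(e_i,J')|$, so $|\psi|\le\beta$ by induction on $|J\setminus B|$.

All nonzero values of $|\psi/\psi(B)|$ lie in $\{1,\theta\}$ for one $\theta\in\{\frac12,2\}$. If $\lambda$ is constant on $B$, let $S$ be the set of all $x$ with $\lambda_x=\theta\lambda_{e_1}$. Otherwise there is an $x$ with support $\{i,k\}$, $m_i(x)=\theta$ and $m_k(x)=1$. Suppose that $m_j(y)=\theta$ for some $y$ and some $j\ne i$. If $m_j(x)m_i(y)=0$, then \eqref{eq:two} yields the value $\theta^2$. If not, then $j=k$ and $m_i(y)=\theta m_k(y)=\theta^2$. Both are impossible. The graph with edges $12,13,23,14,24$ stays connected after deleting $i$. So $\lambda$ is constant on $F\setminus e_i$, and we take $S=\{e_i\}$.

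In both cases $\beta(J)$ is a constant times $2^{\pm|J\cap S|}$. Some elementary basis avoids $S$, and every element of $S$ lies in an elementary basis. Since $\beta\in\{\frac12,1\}$ on these bases, $\beta$ has one of the stated forms.
\end{proof}

\subsection{Gluing}

We say that a chirotope \emph{contains $\cN$} if a degeneration arises from one of its minors by adding parallel copies, reorienting and relabelling. The \emph{gluing} $\chi^{ab}$ of a chirotope $\chi$ is the sign of
\[ \psi=\chi(\,\cdot\,,a)\oplus\tfrac12\chi(\,\cdot\,,b) \]
on the ground set without $a$ and $b$, provided that this is not zero. By Lemma \ref{lem:exists}, $\psi$ is a valuated chirotope.

\begin{lemma}\label{lem:glue}
If $\chi^{ab}$ contains $\cN$, so does $\chi$.
\end{lemma}

\begin{proof}
Gluing commutes with contracting, deleting, copying and reorienting other elements. So we may assume that $\chi$ has rank $5$ on $F\cup\{a,b\}$ and that $\chi^{ab}$ is a degeneration. Apply Lemma \ref{lem:rigid} to $\psi$. If $S=\emptyset$, then $\chi/a$ or $\chi/b$ restricts to a degeneration. Let $S\ne\emptyset$.

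If $\beta(J)=2^{-|J\cap S|}$, then $F$ spans $\chi/a$ and each $x\in S$ is a loop of $\chi/a$. Hence $x$ is parallel or antiparallel to $a$ in $\chi$. In $\chi/a$ replace each $x\in S$ by a suitably oriented copy of $b$. The result has the value $\chi(J,a)$ if $J\cap S=\emptyset$, the value $\chi(J,b)$ if $|J\cap S|=1$, and $0$ otherwise. It is a degeneration.

If $\beta(J)=2^{|J\cap S|-1}$, then $\chi(J,a)=0$ whenever $J\cap S=\emptyset$. The elementary bases show that $(F\setminus S)\cup a$ spans a hyperplane of $\chi$ that contains neither $b$ nor an element of $S$. So for $J'\subseteq F\setminus S$ and $x\in S$ we have $\chi(J',x,a)=\pm\chi(J',a,b)$, with a sign depending only on $x$. In $\chi/b$ replace each $x\in S$ by a suitably oriented copy of $a$. The result has the value $\chi(J,b)$ if $J\cap S=\emptyset$, the value $\chi(J,a)$ if $|J\cap S|=1$, and $0$ otherwise. Again it is a degeneration.
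\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Let $\cC'$ be the class generated by reorientations, minors, direct sums and gluings from the realizable oriented matroids and those of rank or corank at most $3$. Duality exchanges deletion and contraction, so the dual of $\chi^{ab}$ is $(\chi^*)^{ba}$, possibly after reorienting $a$. Hence $\cC'$ is closed under duality.

It is also closed under a lexicographic extension $[1^{\alpha_1},\dots,k^{\alpha_k}]$. Let $c$ be the real column $(\alpha_1,\dots,\alpha_k,0,\dots,0)$ and take the direct sum of $\chi$ with the chirotope of $(I\mid I\mid c)$. For $e=n,\dots,1$ glue the element $e$ of $\chi$, as $a$, to the $e$-th column, as $b$. By the computation in the proof of Theorem \ref{thm:product}, the result is, up to a global sign, the sign of the first nonzero term of \eqref{eq:CB} for the matrix $c$. This is the lexicographic extension. Thus $\cC\subseteq\cC'$.

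A degeneration is connected and not realizable, has rank $4$, and has ten elements with different supports. So no generator of $\cC'$ contains $\cN$, and a direct sum contains $\cN$ only if a summand does. By Lemma \ref{lem:glue} no member of $\cC'$ contains $\cN$. In particular $\cN\notin\cC$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Let $c\in\R^E$. Rescaling the chirotope of $(I\mid\sign c)$ and multiplying by a constant gives a Euclidean $\omega$ with $\omega(E)=1$ and $\omega(E[e\to p])=c_e$. Then $\varphi[c]=\varphi*\omega$. So (i) implies (ii) by Theorem \ref{thm:product} and Lemma \ref{lem:simple}. Clearly (ii) implies (iii).

Now let $(\varphi,g,f)$ have a bad walk $H_0,\dots,H_m=H_0$ of level $\mu$, with increments $\Delta_1,\dots,\Delta_m$ and $\Delta_m=\mu$. We use a new coordinate to spread the gain of the last pivot over the others. Write $H_{i-1}=K_ix_i$ and $H_i=K_iy_i$, and call step $i$ \emph{degenerate} if $\varphi(K_i,x_i,y_i)=0$. Step $m$ is not degenerate. Choose $0\le\mu'<\mu$ with $\Delta_i\ge-\mu'$ for all $i$, and numbers
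\[ \mu'<\tau_m<\sigma_1\le\tau_1<\sigma_2\le\dots\le\tau_{m-1}<\sigma_m<\mu, \]
where $\sigma_i=\tau_i$ exactly for the degenerate steps. Add a coloop $s$, with value $\varphi(J)$ on $(J,s)$. Then add $p_1,\dots,p_m$ by tropical extensions with the coefficient vectors
\[ s-\sigma_ig\qquad\text{or}\qquad s-\frac{\sigma_i}{h_{g,y_i}(H_{i-1})}\,y_i-\frac{\tau_i}{h_{g,x_i}(H_i)}\,x_i, \]
according to whether step $i$ is degenerate or not. Finally add $q$ with the vector $f+\lambda s$, where $\mu'<\lambda\tau_m$ and $\lambda\sigma_m<\mu$. For a generic choice of the parameters no two nonzero terms tie, so all extensions are defined. Call the result $\psi$.

We have $\psi(J,p_i)=\varphi(J)$ for $J\in E^r$, and $\psi$ vanishes on $E^{r+1}$. Hence
\[ H_0p_1,\ H_1p_1,\ H_1p_2,\ H_2p_2,\ \dots,\ H_{m-1}p_m,\ H_mp_m,\ H_0p_1 \]
is a closed walk of $g$-vertices whose increments $\Delta_{g,f}$ are $\Delta_1,0,\Delta_2,0,\dots,\Delta_m,0$. By the choice of the coefficients, its heights $h_{g,s}$ are $\sigma_1,\tau_1,\dots,\sigma_m,\tau_m,\sigma_1$. Moreover, $\Delta_{g,q}=\Delta_{g,f}\oplus\lambda\Delta_{g,s}$ for each of its pivots.

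On a degenerate step all increments vanish. On step $m$, \eqref{eq:height} gives $\Delta_{g,s}=-\sigma_m$, so $\Delta_{g,q}=\mu$. On every other pivot $h_{g,s}$ increases, and $\Delta_{g,s}$ equals the new height by \eqref{eq:height}. Then $\lambda\Delta_{g,s}>\mu'$ and $\Delta_{g,q}>0$. So the walk is bad in $(\sign\psi,g,q)$, and (iii) fails. \qed

\begin{remark}
Condition (i) cannot be replaced by Euclideanness, or even realizability, of $\sign\varphi$. Take four generic lines through a point of $\R^3$, with generic pairs of points $\{g,f\}$ and $\{x_i,y_i\}$, $i=1,2,3$, on them. Exactly six quadruples are coplanar, namely the unions of two pairs. Call them special. Take the chirotope of a small generic perturbation, and let $\varphi$ arise by halving its value on five of the special quadruples.

In a family \eqref{eq:GP} with two nonzero terms, these are opposite. If there are more, at most two of them involve a special quadruple. The others are the nonzero terms for the unperturbed points, so they include $1$ and $-1$. Thus $\varphi$ is a valuated chirotope. In the closed walk
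\[ x_1y_1x_3,\ x_1y_1x_2,\ x_1y_2x_2,\ x_3y_2x_2,\ x_3y_3x_2,\ x_3y_3x_1,\ x_1y_1x_3 \]
each increment involves exactly one special quadruple, in its numerator, and all six occur. So exactly one increment has absolute value $1$, and $\varphi$ is not Euclidean.
\end{remark}

\section{Proof of Theorem \ref{thm:program}}\label{sec:program}

Call a closed walk \emph{increasing} if its increments are nonnegative and not all zero. Such a walk exists in $(\varphi,g,f)$ if and only if $(\sign\varphi,g,f)$ is not Euclidean. The next proposition refines \cite{HW}, Theorem 2.1.

\begin{prop}\label{prop:swap}
The reverse of an increasing closed walk of $(\varphi,g,f)$ is an increasing closed walk of $(\varphi,f,g)$. In one of the two walks all increments are at most $1$.
\end{prop}

\begin{proof}
By \eqref{eq:height} the heights never decrease. So they equal a constant $h$, and all increments are at most $|h|$. In particular $h\ne0$, and all vertices are $f$-vertices. By \eqref{eq:inc} we have $\Delta_{f,g}=-\Delta_{g,f}/h^2$ along the walk. So the increments of the reversed walk lie in $[0,1/|h|]$.
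\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:program}]
After reorientation all $\alpha_i$ are positive. We use induction on $k$. For $k=0$ the new element is a loop and there is nothing to prove. Let $\cM=\cO\cup b=\cO[e_2^+,\dots,e_k^+]$ and $a=e_1$. By induction $(\cM,g,f)$ is Euclidean, and by Proposition \ref{prop:swap} so is $(\cM,f,g)$. Let $\varphi$ be the chirotope of $\cM$ with $b$ rescaled by $\frac12$. Assumptions A hold, and $\sign\varphi'$ restricts to $\cO\cup p$. For $e\in\{a,g,f\}$ the contraction $\varphi/e$ is zero or a rescaled lexicographic extension of $\cO/e$. It is therefore Euclidean by Theorem \ref{thm:main}.

Suppose that $(\varphi',g,f)$ has an increasing closed walk. Exchanging $g$ and $f$ if necessary, we may assume that its level is at most $1$. Since $b\notin\{g,f\}$, a pivot of degree $d$ has an increment of absolute value $2^{-d}$. So the top pivots have degree $d\ge0$. This contradicts Lemma \ref{lem:cycle} (i) or (ii).

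If $\cO$ has rank at most $4$, the contractions have rank at most $3$ and are Euclidean by \cite{Book}, Proposition 10.5.7. For $r\ge5$ let $(\cM,a,f)$ be a non-Euclidean program of rank $r-1$, obtained from one of rank $4$ by adding coloops. Let $\cO$ be $\cM$ with a further coloop $g$. Only one cocircuit is positive on $g$, so $(\cO,g,f)$ is Euclidean. Let $\cO\cup p=\cO[a^+,g^-]$. Then $(\cO\cup p)/p$ is $\cM$ with $g$ parallel to $a$. So $(\cO\cup p,g,f)$ is not Euclidean.
\end{proof}

\section{Concluding Remarks}

For the free oriented matroid and generic monomial entries, leading-term extensions are the oriented matroids of coherent matching fields, see \cite{SZ} and \cite{CLY}. By Theorem 1.3 of \cite{ACGG}, such matrices with $r$ rows and $m$ columns yield at least $m^{(r-1)^2m-o(m)}$ oriented matroids for fixed $r$. Placing the rows on a basis, we get at least that many Euclidean extensions by $m$ labelled elements of any Euclidean $\cO$ of rank $r$. Sequences of $m$ lexicographic extensions give at most $m!\,(2n+2m)^{rm}=m^{(r+1)m+o(m)}$, a vanishing fraction for $r\ge4$.

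We have not classified all Euclidean single-element extensions of a given oriented matroid. Theorem \ref{thm:exact} produces one from every Euclidean valuation and every generic vector $c$, but for the trivial valuation these are just the lexicographic ones. We also do not know a common generalization of Theorems \ref{thm:main} and \ref{thm:program}.

\begin{problem}
Let $(\cO,g,f)$ be a Euclidean program, and let $\cO/e$ be Euclidean for every non-loop $e$. Is $(\cO[A],g,f)$ Euclidean for every matrix $A$?
\end{problem}

\end{document}
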